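\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Drift-diffusion equations with measure data]{A short proof of existence for nonlinear drift-diffusion equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorems of Hwang, Kang, Kim and Park for porous medium and fast diffusion equations with a rough drift and measure data. The proof treats all diffusion exponents together and works on any bounded domain. For general drifts, the $L^\alpha$ bound on $\nabla u^{m/2}$, $\alpha<2$, is obtained by dividing $u^m$ by a superharmonic function of $x$. This replaces an invalid limiting step in the original argument. For divergence-free drifts, we obtain the stated drift-independent bound for the original notion of solution, which does not record the lateral boundary values. We show that this bound is false for solutions with zero trace, and we prove a substitute for them.
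\end{abstract}
\maketitle

\section{Introduction}

We are concerned with nonnegative solutions of
\begin{equation}\label{PME}
u_t-\Delta u^m+\nabla\cdot(uV)=\mu\quad\text{in }\Omega_T:=\Omega\times(0,T)
\end{equation}
with zero initial and lateral data. Here $m>0$, $\Omega\subset\R^d$ is a bounded domain, $d\ge2$, and $\mu$ is a nonnegative Radon measure on $\Omega_T$ of finite mass $M:=\mu(\Omega_T)$. No regularity of $\partial\Omega$ is assumed.

For $V=0$, solutions were constructed by Lukkari \cite{Luk10,Luk12} and by B\"ogelein, Duzaar and Gianazza \cite{BDG13,BDG15}. For $\mu=0$ and drifts in mixed Lebesgue spaces, see Hwang, Kang and Kim \cite{HKK01,HKK02,HKK03}. The two difficulties were combined by Hwang, Kang, Kim and Park \cite{HKKP}. Their Theorem~1.4 (general drifts) and Theorem~1.8 (divergence-free drifts) assert that there is a solution with $\nabla u^{m/2}\in L^\alpha(\Omega_T)$ for any given $\alpha<2$.

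The proof in \cite{HKKP} begins with doubly truncated test functions, which bound $\nabla u^{(m+q-1)/2}$ for $q>1$, and then lets $q\searrow1$. The resulting bound on $\nabla u^{m/2}$ drives the rest of the argument. Compactness is proved separately in three ranges of $m$, two of which rely on \cite{BDG13,BDG15}. However, the limit $q\searrow1$ is not valid. The proof of \cite[Lemma~2.6]{HKKP} expands $(A^{q-1}+u^{q-1})^{\xi\alpha/(2-\alpha)}$ with $\xi$ of order $1/(q-1)$, and this costs an unbounded factor $2^{\xi\alpha/2}$. Indeed, we show below that one of its consequences, \cite[Theorem~2.9(iii)]{HKKP}, is false.

Our proof separates existence from the bound on $\nabla u^{m/2}$. Existence needs only the large values of $u^m$ to be controlled. One test function, that of Boccardo and Gallou\"et \cite{BG,BDGO}, does this. One application of H\"older's inequality then produces all the admissible classes of drifts, and Kruzhkov's mollification argument \cite{Kru} (see also \cite{Mou}) gives compactness for all $m$ at once.

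The bound on $\nabla u^{m/2}$ is delicate only where $u$ is small. The natural test function $\log u$ is not admissible, since $u$ vanishes on the boundary. We use instead a logarithm of $u^m/h$, where $h=h(x)$ solves a Poisson equation whose source is built from the time averages of $\mu$ and $u^{2-m}|V|^2$. The functional behind this computation is the relative entropy of Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV}, who take for $h^{1/m}$ a stationary solution. The point here is the choice of $h$: it dominates the time average of $u^m$ in an integral sense, and $\nabla\sqrt h$ is controlled on any domain by an inequality of Glaeser type. No result of \cite{HKKP}, or of the existence theory for measure data, is used.

Section~\ref{S:main} contains the statements and Section~\ref{S:prelim} the classical tools. We prove the a priori estimates in Section~\ref{S:apriori} and pass to the limit in Section~\ref{S:exist}. The counterexample is in Section~\ref{S:counter}, and the existence proofs do not depend on it.

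\subsection{Main results}\label{S:main}

The first half of the following definition is \cite[Definition~1.1]{HKKP}. It places no condition on the trace of $u$, so we add one in the second half.

\begin{definition}\label{D:WS}
A function $u\ge0$ is a \emph{weak solution} of \eqref{PME} if $u,\nabla u^m,uV\in L^1(\Omega_T)$ and
\begin{equation}\label{weak}
\int_{\Omega_T}\left\{-u\varphi_t+(\nabla u^m-uV)\cdot\nabla\varphi\right\}dxdt=\int_{\Omega_T}\varphi\,d\mu
\end{equation}
for all $\varphi\in C^\infty(\overline\Omega\times[0,T])$ that vanish on $\partial\Omega\times(0,T)$ and at $t=T$. It is a \emph{Dirichlet solution} if, in addition, $u^m\in L^1(0,T;W_0^{1,1}(\Omega))$.
\end{definition}

Put $\sigma:=2+d(m-1)$, and write $\|\cdot\|_{q_1,q_2}$ for the norm of $L^{q_2}_tL^{q_1}_x$.

\begin{definition}\label{D:V}
Let $q_1,q_2\in[1,\infty]$ and $\|V\|_{q_1,q_2}<\infty$.
\begin{enumerate}[(i)]
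\item Condition (G) holds if $1-\frac1d<m\le2$, $q_1,q_2\ge2$, and
\begin{equation}\label{G}
\text{either}\quad \frac d{q_1}+\frac\sigma{q_2}<\sigma-1\ \text{ and }\ \frac{md}{q_1}<\sigma-m,\qquad\text{or}\quad\frac2{q_1}\le m-1.
\end{equation}
\item Condition (D) holds if $m>1-\frac2d$, $\nabla\cdot V=0$ in the sense of distributions, and
\begin{equation}\label{D}
\text{either}\quad \frac d{q_1}+\frac\sigma{q_2}<\sigma\ \text{ and }\ \frac{md}{q_1}<\sigma,\qquad\text{or}\quad(q_1,q_2)=(\infty,1).
\end{equation}
\end{enumerate}
\end{definition}

These are the hypotheses of Theorems~1.4 and~1.8 of \cite{HKKP}, endpoints included. To compare them, note that $md-2(\sigma-m)=(2-m)(d-2)$, so that the requirement $q_1\ge2$ in (G) is no restriction. For $m<1$, the first inequality in \eqref{G} implies the second and also $q_1,q_2>2$; likewise the first inequality in \eqref{D} implies the second.

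\begin{theorem}[General drifts]\label{T:G}
Assume \textup{(G)}. Then \eqref{PME} has a Dirichlet solution $u$ such that, for all $\alpha\in(0,2)$,
\begin{equation}\label{E:G}
\int_{\Omega_T}|\nabla u^{m/2}|^\alpha\,dxdt\le C\left(\alpha,m,d,q_1,q_2,|\Omega|,T,\|V\|_{q_1,q_2},M\right).
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.4]{HKKP}, with the zero trace added and with one solution for all $\alpha$. The constant is written there in terms of $|\Omega_T|$, although the proof of \cite[Theorem~2.9]{HKKP} uses $|\Omega|$, $T$, $q_1$ and $q_2$ separately, as ours does. An a priori bound in terms of the product $|\Omega|T$ alone is not possible. To see this, let $m=2$, let $T$ be small, and let $\Omega$ be a cube of volume $1/T$. Take an oscillating $U\in C_c^\infty(\Omega)$ with $0\le U\le1$, $|\nabla U|\le T^{-3/2}$ and $\int|\nabla U|\ge cT^{-3/2}|\Omega|$. Then $u=tU$ solves \eqref{PME} with $V=2\nabla u$ and $\mu=U$. Here $M\le1$ and $\|V\|_{\infty,2}\le2$, but $\|\nabla u\|_{L^1}\ge\frac c2T^{-1/2}$.
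\end{remark}

\begin{theorem}[Divergence-free drifts]\label{T:D}
Assume \textup{(D)}, and let $\rho(x)=\dist(x,\partial\Omega)$.
\begin{enumerate}[(i)]
\item There is a Dirichlet solution $u$ such that, for all $\alpha\in(0,2)$ and $\theta\in(0,1]$,
\begin{equation}\label{E:D}
\|\rho^\theta\nabla u^{m/2}\|_{L^\alpha(\Omega_T)}\le C(\alpha,\theta,m,d,|\Omega|,T,M)\left(1+\|V\|_{L^1(\Omega_T)}\right)^{\theta/2}.
\end{equation}
If $\rho^{-\beta}\in L^1(\Omega)$ for some $\beta>0$, as is the case for Lipschitz domains, then the weight $\rho^\theta$ may be omitted, with $C$ depending also on $\Omega$.
\item There is a weak solution $u$ such that, for all $\alpha\in(0,2)$,
\begin{equation}\label{E:literal}
\int_{\Omega_T}|\nabla u^{m/2}|^\alpha\,dxdt\le C(\alpha,m)\,M^{\alpha/2}|\Omega_T|^{1-\alpha/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem~1.8]{HKKP} exactly as stated. But its solution is built with a positive lateral boundary value, which Definition~\ref{D:WS} permits and which is surely not what was intended. The next result shows that this cannot be avoided.

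\begin{theorem}\label{T:counter}
Let $m=1$, $T=1$, and let $\Omega\subset\R^2$ be the unit disc. For every $L>0$ there are a smooth divergence-free $V$ and a smooth $\mu\ge0$ with $M=1$ such that the unique Dirichlet solution of \eqref{PME} satisfies $\int_{\Omega_T}|\nabla\sqrt u|\,dxdt\ge L$.
\end{theorem}

Thus the zero-trace reading of \cite[Theorem~1.8]{HKKP} is false, and Theorem~\ref{T:D}(i) is our replacement for it. We have not determined whether the weight in \eqref{E:D} can be omitted on every bounded domain.

\subsection{Preliminaries}\label{S:prelim}

From now on $D$ is a bounded smooth domain, $D_T=D\times(0,T)$, and we omit $dx$ and $dt$. We recall that the constant in the Sobolev embedding $W_0^{1,p}(D)\subset L^r(D)$, where $r<\infty$ and $\frac1r>\frac1p-\frac1d$, depends on $D$ only through an upper bound for $|D|$. The approximate solutions come from the following case of a classical theorem.

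\begin{lemma}[{\cite[Theorem~V.6.1]{LSU}}]\label{L:LSU}
Let $a\in C^\infty(\R)$ take values between two positive constants, and let $V\in C^\infty(\overline{D_T})$ and $\mu\in C_c^\infty(D_T)$. Let $u_0\in C^\infty(\overline D)$ be equal to a constant $b$ near $\partial D$. Then
\[
u_t-\nabla\cdot(a(u)\nabla u)+\nabla\cdot((u-b)V)=\mu,\qquad u|_{\partial D}=b,\qquad u(\cdot,0)=u_0
\]
has a solution $u\in C^{2,1}(\overline{D_T})$.
\end{lemma}

The next lemma is a variant of Glaeser's inequality $(h')^2\le2h\sup|h''|$ for $h\ge0$ \cite{Gla}. Related forms appear in \cite{MK,MS,LV,LN}, and we claim no novelty for it. Its proof uses two standard facts \cite[Chapters~I and~III]{Ste} about the Hardy--Littlewood maximal function $\mathcal M\lambda$ of a finite signed measure $\lambda$ on $\R^d$:
\[
|\{\mathcal M\lambda>s\}|\le C(d)\,|\lambda|(\R^d)/s,\qquad \Gamma_t*|\lambda|\le\mathcal M\lambda,
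\]
where $\Gamma_t$ is the heat kernel.

\begin{lemma}\label{L:Glaeser}
Let $h\in C^2(\overline D)$ be equal to a positive constant on $\partial D$, and let $-\Delta h=f>0$ in $D$. Then, for $0<\alpha<2$,
\[
\int_D|\nabla\sqrt h|^\alpha\le C(\alpha,d)\,|D|^{1-\alpha/2}\|f\|_{L^1(D)}^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Extend $h$ to $\R^d$ by its boundary value. Since $\partial_\nu h\le0$ on $\partial D$, the distribution $\lambda=\Delta h$ is a measure of total variation $2\|f\|_{L^1}$. We have $\partial_t(\Gamma_t*h)=\Gamma_t*\lambda$ and $|\nabla\Gamma_t|\le Ct^{-1/2}\Gamma_{2t}$. Hence, at each point of $D$, $\Gamma_{2t}*h\le h+2t\mathcal M\lambda$ and
\[
|\nabla h|=\left|\nabla\Gamma_t*h-\int_0^t\nabla\Gamma_s*\lambda\,ds\right|\le Ct^{-1/2}(h+t\mathcal M\lambda).
\]
The choice $t=h/\mathcal M\lambda$ gives $|\nabla\sqrt h|^2\le C\mathcal M\lambda$. So the set $\{|\nabla\sqrt h|>s\}$ has measure at most $\min\{|D|,C\|f\|_{L^1}s^{-2}\}$. Multiply by $\alpha s^{\alpha-1}$ and integrate in $s$.
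\end{proof}

\section{A priori estimates}\label{S:apriori}

In this section $D\subset\Omega$ and $0<\eps\le1$. The drift $V\in C^\infty(\overline{D_T})$ satisfies (G) or (D) on $D_T$, and $0\le\mu\in C_c^\infty(D_T)$ has mass at most $M$.

\begin{definition}\label{D:reg}
A \emph{regular solution} is a function $u\in C^{2,1}(\overline{D_T})$ with $u\ge\eps$, equal to $\eps$ on the parabolic boundary, such that
\begin{equation}\label{reg}
u_t-\Delta w+\nabla\cdot F=\mu,\qquad\text{where}\quad w:=u^m,\quad F:=(u-\eps)V.
\end{equation}
\end{definition}

A regular solution exists. Indeed, put $L=T\|\mu\|_\infty e^{T\|\nabla\cdot V\|_\infty}$ and apply Lemma~\ref{L:LSU} with $u_0=b=\eps$ and $a(s)=ms^{m-1}$ on $[\eps,\eps+L]$. The maximum principle, applied to the linear equation for $u-\eps$, gives $0\le u-\eps\le L$.

We fix a regular solution and set, for $\delta\in(0,1)$,
\[
g:=u^{2-m}|V|^2,\qquad E_\delta:=\int_{D_T}\frac{|\nabla w|^2}{(1+w)^{1+\delta}}.
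\]
Note that $|F|^2\le u^2|V|^2=wg$. Constants $C$ may depend on $m,d,q_1,q_2,|\Omega|,T,M$, on an upper bound for $\|V\|_{q_1,q_2}$, and on auxiliary exponents. They never depend on $D$ or $\eps$.

\begin{lemma}\label{L:energy}
We have $\int_Du(\cdot,t)\le M+|\Omega|$ for all $t$, and $E_\delta\le2M/\delta+\int_{D_T}g$. Under \textup{(D)},
\begin{equation}\label{level}
E_\delta\le M/\delta\qquad\text{and}\qquad\int_{\{w<k\}}|\nabla w|^2\le kM\quad\text{for all }k>0.
\end{equation}
\end{lemma}

\begin{proof}
On $\partial D$ we have $\partial_\nu w\le0$ and $F=0$, so the first bound follows by integrating \eqref{reg}. Next, let $\Phi$ be bounded, Lipschitz and nondecreasing on $[\eps^m,\infty)$, with $\Phi(\eps^m)=0$, and test \eqref{reg} with $\Phi(w)$. The time derivative contributes $\int_D\int_\eps^{u(x,T)}\Phi(s^m)\,ds\,dx\ge0$. Therefore
\[
\int_{D_T}\Phi'(w)|\nabla w|^2\le M\sup\Phi+\int_{D_T}F\cdot\nabla\Phi(w).
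\]
Take $\Phi'(s)=(1+s)^{-1-\delta}$. Then $\Phi\le1/\delta$, and the last integral is at most $\frac12E_\delta+\frac12\int g$, because $|F|^2\le wg$. Under (D) the last integral vanishes for every $\Phi$, since its integrand has the form $V\cdot\nabla H(u)$ with $H(\eps)=0$. This gives the first bound in \eqref{level}. The second is trivial for $k\le\eps^m$, and otherwise follows from $\Phi(s)=\min\{s,k\}-\eps^m$.
\end{proof}

All the conditions on $(q_1,q_2)$ come from the next lemma.

\begin{lemma}\label{L:Holder}
Let $s\ge0$, $r_1,r_2\in[1,\infty]$ and $\gamma_0:=\frac d\sigma\bigl(\frac1{r_1}+s-1\bigr)$. Suppose that
\begin{equation}\label{gamma}
\gamma_0\le0\qquad\text{or}\qquad\gamma_0<\min\left\{1-\frac1{r_2},\frac sm\right\}.
\end{equation}
Then there are $\delta\in(0,1)$, $\gamma\in[0,1)$ and $C$, all independent of $V$, such that for every $\omega\ge0$
\[
\int_{D_T}u^s\omega\le C\|\omega\|_{r_1,r_2}(1+E_\delta)^\gamma .
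\]
\end{lemma}

\begin{proof}
If $\gamma_0\le0$, then $\frac1{r_1}+s\le1$, and H\"older's inequality and the mass bound give the claim with $\gamma=0$. Otherwise, fix $\gamma$ strictly between $\gamma_0$ and the minimum in \eqref{gamma}. For $0<\delta<\frac2d$ put
\[
\frac1\kappa=1-\frac2d+\delta,\qquad s'=s-\gamma m(1-\delta)>0.
\]
As $\delta\to0$, the sum $\frac1{r_1}+s'+\frac\gamma\kappa$ tends to $1+\frac\sigma d(\gamma_0-\gamma)<1$. Fix $\delta$ so that it is at most $1$. The function $z=(1+w)^{(1-\delta)/2}$ is a bounded constant on $\partial D$. So, at each time, the inequalities of H\"older and Sobolev give
\[
\int_Du^s\omega\le\int_D\omega\,u^{s'}z^{2\gamma}\le C\|\omega\|_{L^{r_1}}\|u\|_{L^1}^{s'}\|z\|_{L^{2\kappa}}^{2\gamma}\le C\|\omega\|_{L^{r_1}}\left(1+\|\nabla z\|_{L^2}^2\right)^\gamma .
\]
Integrate in time, using $\frac1{r_2}+\gamma\le1$ and $\int_{D_T}|\nabla z|^2\le E_\delta$.
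\end{proof}

\begin{lemma}\label{L:bounds}
We have $E_\delta\le C$ for every $\delta\in(0,1)$, and $\int_{D_T}g\le C$ under \textup{(G)}. Moreover, for some $p>1$ depending only on $m,d,q_1,q_2$, the functions
\[
u,\quad w,\quad \nabla w,\quad uV
\]
are bounded by $C$ in $L^p(D_T)$, except that for $(q_1,q_2)=(\infty,1)$ the last is bounded only in $L^1(D_T)$. Under \textup{(D)}, the bounds for $E_\delta$ and $\int_{D_T}w$ do not depend on $V$, $q_1$ or $q_2$.
\end{lemma}

\begin{proof}
Under (G), apply Lemma~\ref{L:Holder} with $s=2-m$, $\omega=|V|^2$ and $r_i=q_i/2$. Then $\gamma_0=\frac d\sigma\bigl(\frac2{q_1}+1-m\bigr)$, and \eqref{gamma} is precisely \eqref{G}. Thus, for some $\delta$ and some $\gamma<1$,
\[
\int_{D_T}g\le C(1+E_\delta)^\gamma\le C\Bigl(1+\int_{D_T}g\Bigr)^\gamma .
\]
Hence $\int g\le C$. By Lemma~\ref{L:energy}, every $E_\delta$ is now bounded, under (G) as well as under (D).

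For $\omega=1$ and $r_1=r_2=\infty$, the strict inequality in \eqref{gamma} holds at $s=\max\{1,m\}$, hence also for slightly larger $s$. So $u$ and $w$ are bounded in $L^{p_0}$ for some $p_0>1$. If $\delta<p_0-1$, then
\[
|\nabla w|=\frac{|\nabla w|}{(1+w)^{(1+\delta)/2}}\cdot(1+w)^{(1+\delta)/2}
\]
is the product of a function bounded in $L^2$ and a function bounded in some $L^r$ with $r>2$. This bounds $\nabla w$. Under (G) the same applies to $u|V|=\sqrt g\sqrt w$.

Under (D), take $s=p$, $\omega=|V|^p$ and $r_i=q_i/p$. At $p=1$ we have $\gamma_0=\frac d{\sigma q_1}$, and the strict inequality in \eqref{gamma} is the first alternative in \eqref{D}. That alternative forces $q_1,q_2>1$, since $\sigma\le md$, and so Lemma~\ref{L:Holder} applies for $p>1$ close to $1$. For $(q_1,q_2)=(\infty,1)$, use the mass bound.
\end{proof}

These bounds suffice for existence. We turn to the gradient of $\sqrt w=u^{m/2}$.

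\begin{theorem}\label{T:apriori}
Let $\alpha\in(1,2)$.
\begin{enumerate}[(i)]
\item Under \textup{(G)}, $\|\nabla\sqrt w\|_{L^\alpha(D_T)}\le C$.
\item Under \textup{(D)}, with $\rho_D=\dist(\cdot,\partial D)$ and $\theta\in(0,1]$,
\[
\|\rho_D^\theta\nabla\sqrt w\|_{L^\alpha(D_T)}\le C(\alpha,\theta,m,d,|\Omega|,T,M)\left(1+\|V\|_{L^1(D_T)}\right)^{\theta/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
A bar denotes the average over $t\in(0,T)$.

\smallskip\noindent\emph{Step 1: the weight.} Let $f=1+\bar\mu+\bar g\in C^1(\overline D)$, and let $h\in C^2(\overline D)$ solve
\[
-\Delta h=f\ \text{ in }D,\qquad h=\eps^m\ \text{ on }\partial D.
\]
Then $h\ge\eps^m$, and $v:=w/h$ equals $1$ on $\partial D$. Lemma~\ref{L:bounds} gives $\|f\|_{L^1}\le C$. Hence
\begin{equation}\label{h}
\|\nabla\sqrt h\|_{L^\beta(D)}\le C\quad\text{for all }\beta<2,\qquad\int_Dh^{1/m}\le C.
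\end{equation}
The first bound is Lemma~\ref{L:Glaeser}. The second follows from it by Sobolev's inequality, as $\frac m2>\frac12-\frac1d$.

We shall use one computation twice. Let $z\in C^1(\overline D)$ be positive with $z=1$ on $\partial D$, and let $G$ be a vector field with $|G|^2\le hz\omega$. Let $\Phi$ be nondecreasing and piecewise $C^1$ with $\Phi(1)=0$, and put $\Psi(s)=\int_1^s\tau\Phi'(\tau)\,d\tau$. Then
\[
\nabla(hz)\cdot\nabla\Phi(z)=h\Phi'(z)|\nabla z|^2+\nabla h\cdot\nabla\Psi(z).
\]
Integrating the last term by parts and applying Young's inequality to $G\cdot\nabla z$, we get
\begin{equation}\label{key}
\int_D(\nabla(hz)-G)\cdot\nabla\Phi(z)\ge\frac12\int_Dh\Phi'(z)|\nabla z|^2+\int_Df\Psi(z)-\frac12\int_D\omega z\Phi'(z).
\end{equation}

\smallskip\noindent\emph{Step 2: $\bar v$ is bounded in every $L^r(D)$, $r<\infty$.} Average \eqref{reg} in time. Since $u(\cdot,T)\ge\eps$, we obtain
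\[
-\Delta(h\bar v)+\nabla\cdot\bar F\le\bar\mu,\qquad|\bar F|^2\le h\bar v\bar g,
\]
the second relation by the Cauchy--Schwarz inequality. Test with $\Phi(\bar v)$, where $\Phi(s)=(s^r-1)_+$ and $r\ge1$. Here $\Psi(s)=\frac r{r+1}(s^{r+1}-1)_+$, so \eqref{key} gives
\[
\frac r{r+1}\int_Df(\bar v^{r+1}-1)\le\int_D\bar\mu\,\bar v^r+\frac r2\int_D\bar g\,\bar v^r\le r\int_Df\bar v^r.
\]
By Young's inequality $\int f\bar v^{r+1}\le C(r)\int f\le C$. The claim follows, since $f\ge1$.

\smallskip\noindent\emph{Step 3: the relative entropy.} Let $\delta=(2-\alpha)/\alpha$ and
\begin{equation}\label{Phi}
\Phi(s)=\int_1^s\frac{d\tau}{\tau(1+\tau)^\delta}.
\end{equation}
Then $\Phi\le1/\delta$, $s\Phi'(s)\le1$, $\Psi\ge-1$, and $\Phi(s)\ge\log s$ for $s\le1$. Test \eqref{reg} with $\Phi(v)$. Because $h$ does not depend on $t$,
\[
u_t\Phi(v)=\partial_t\Theta,\qquad\Theta:=\int_{h^{1/m}}^u\Phi(s^m/h)\,ds\ge0 .
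\]
At $t=0$ we have $u=\eps\le h^{1/m}$, so $\Theta\le\int_0^{h^{1/m}}\log(h/s^m)\,ds=mh^{1/m}$. Using \eqref{key} with $(z,G,\omega)=(v,F,g)$ at each time, we find
\begin{equation}\label{entropy}
\frac12\int_{D_T}h\Phi'(v)|\nabla v|^2\le m\int_Dh^{1/m}+\frac M\delta+T\int_Df+\frac12\int_{D_T}g\le C.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} Since $\sqrt w=\sqrt h\sqrt v$,
\[
|\nabla\sqrt w|\le\left(h\Phi'(v)|\nabla v|^2\right)^{1/2}(1+v)^{\delta/2}+\sqrt v\,|\nabla\sqrt h|.
\]
We apply H\"older's inequality to the first term, noting that $\delta\alpha/(2-\alpha)=1$, and Jensen's inequality in $t$ to the second. With \eqref{entropy} this gives
\[
\int_{D_T}|\nabla\sqrt w|^\alpha\le C\Bigl(\int_D(1+\bar v)\Bigr)^{1-\alpha/2}+C\int_D\bar v^{\alpha/2}|\nabla\sqrt h|^\alpha .
\]
Both terms are bounded by Step~2 and \eqref{h} with some $\beta\in(\alpha,2)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
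In this proof $C$ does not depend on $V$. On $\{w\ge1\}$ we have $|\nabla\sqrt w|^2\le|\nabla w|^2/(1+w)$. Hence, with $\delta=(2-\alpha)/\alpha$,
\[
\int_{\{w\ge1\}}|\nabla\sqrt w|^\alpha\le E_\delta^{\alpha/2}\Bigl(\int_{D_T}(1+w)\Bigr)^{1-\alpha/2}\le C.
\]
As $\rho_D\le C|\Omega|^{1/d}$, it remains to treat $\{w<1\}$. For $0<k\le1$ put
\[
H(s)=\int_s^\infty(k-\tau^m)_+\,d\tau\in[0,k^{1+1/m}],
\]
and test \eqref{reg} with $\rho_D^2H'(u)=-\rho_D^2(k-w)_+$. The source term is nonpositive. The drift term is $\int\rho_D^2V\cdot\nabla H(u)=-\int H(u)V\cdot\nabla\rho_D^2$. Since $|\nabla\rho_D|\le1$, we obtain
\[
\int_{\{w<k\}}\rho_D^2|\nabla w|^2\le2k\int_{\{w<k\}}\rho_D|\nabla w|+k^{1+1/m}\Bigl(\int_D\rho_D^2+2\int_{D_T}\rho_D|V|\Bigr).
\]
By Young's inequality the left side is at most $Ck^{1+\gamma}(1+\|V\|_{L^1})$, where $\gamma=\min\{1,1/m\}$. H\"older's inequality between this bound and \eqref{level} yields
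\[
\frac1k\int_{\{w<k\}}\rho_D^{2\theta}|\nabla w|^2\le Ck^{\gamma\theta}(1+\|V\|_{L^1})^\theta .
\]
Summing over $k=1,\frac12,\frac14,\dots$, we get $\int_{\{w<1\}}\rho_D^{2\theta}|\nabla\sqrt w|^2\le C(1+\|V\|_{L^1})^\theta$.
\end{proof}

\section{Existence of weak solutions}\label{S:exist}

We begin with a form of Kruzhkov's compactness lemma \cite{Kru}.

\begin{lemma}\label{L:compact}
Let $p>1$. Let $u_n\ge0$ be bounded in $L^p(\Omega_T)$, and let $u_n^m$, $\nabla u_n^m$, $G_n$ and $\mu_n$ be bounded in $L^1(\Omega_T)$. Suppose that, for each ball $B\Subset\Omega$, we have $\partial_tu_n=\nabla\cdot G_n+\mu_n$ in $B\times(0,T)$ for all large $n$. Then a subsequence of $(u_n)$ converges almost everywhere in $\Omega_T$.
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Omega$, and let $u_n^r$ be the mollification of $u_n$ in $x$ at a small scale $r$. For fixed $r$, the equation shows that $(u_n^r)$ is bounded in $W^{1,1}(B\times(0,T))$ for large $n$. By Rellich's theorem it is precompact in $L^1(B\times(0,T))$.

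For each $\tau>0$ there is $C_\tau$ such that
\[
|a-b|\le\tau(1+a^p+b^p)+C_\tau|a^m-b^m|\qquad\text{for all }a,b\ge0.
\]
Indeed, the pairs with $|a-b|>\tau(1+a^p+b^p)$ form a bounded set at positive distance from the diagonal. Applying this with $a=u_n(x,t)$ and $b=u_n(x-y,t)$, $|y|<r$, we obtain
\[
\|u_n-u_n^r\|_{L^1(B\times(0,T))}\le C\tau+C_\tau r\|\nabla u_n^m\|_{L^1(\Omega_T)}.
\]
So $u_n^r\to u_n$ uniformly in $n$ as $r\to0$, and $(u_n)$ is precompact in $L^1(B\times(0,T))$. A diagonal argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:G} and~\ref{T:D}\textup{(i)}]
Exhaust $\Omega$ by increasing smooth domains $\Omega_n\Subset\Omega$, and exhaust $\Omega_T$ by increasing compact sets $K_n\subset\Omega_n\times(0,T)$. Let $\mu_n$ and $V_n$ be space-time mollifications of $\mu|_{K_n}$ and of the zero extension of $V$. We take the radii to tend to zero, and so small that $\mu_n\in C_c^\infty(\Omega_n\times(0,T))$ and, under (D), $\nabla\cdot V_n=0$ in $\Omega_n\times(0,T)$. Then $\int\mu_n\le M$, the norms of $V_n$ do not exceed those of $V$, and $V_n\to V$ almost everywhere.

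Let $u_n$ be a regular solution for $D=\Omega_n$, $\eps=\eps_n=1/n$ and the data $V_n,\mu_n$. Extend $u_n$ by $\eps_n$ to $\Omega_T$, and put $w_n=u_n^m$ and $F_n=(u_n-\eps_n)V_n$. By Lemmas~\ref{L:bounds} and~\ref{L:compact}, a subsequence converges almost everywhere to some $u\ge0$. The $L^p$ bounds and Vitali's theorem give
\[
u_n\to u,\quad w_n\to u^m,\quad F_n\to uV\quad\text{in }L^1(\Omega_T),
\]
and
\[
w_n-\eps_n^m\rightharpoonup u^m\quad\text{in }L^p(0,T;W_0^{1,p}(\Omega)).
\]
If $(q_1,q_2)=(\infty,1)$, the equi-integrability of $F_n$ needs a further word. In that case $|V_n(x,t)|\le k_n(t)$, where the $k_n$ are mollifications of $t\mapsto\|V(\cdot,t)\|_{L^\infty}$ and so converge in $L^1(0,T)$. For every measurable $A\subset\Omega_T$ and every $L>0$, the mass bound gives
\[
\int_A|F_n|\le L\int_Au_n+C\int_{\{k_n>L\}}k_n\,dt,
\]
which proves the equi-integrability.

Passing to the limit in \eqref{reg}, we obtain \eqref{weak} for every Lipschitz $\varphi$ with compact support in $\Omega\times[0,T)$. If $\varphi$ is as in Definition~\ref{D:WS}, then $\varphi_j=\operatorname{sgn}(\varphi)(|\varphi|-1/j)_+$ is of this kind. Moreover $\varphi_j\to\varphi$ uniformly, and the first derivatives converge boundedly almost everywhere. Hence $u$ is a Dirichlet solution.

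Finally, $\sqrt{w_n}\to u^{m/2}$ in $L^2(\Omega_T)$. Theorem~\ref{T:apriori} and weak lower semicontinuity give \eqref{E:G} and \eqref{E:D} for $\alpha\in(1,2)$. For \eqref{E:D}, we first use the weight $\rho_{\Omega_j}$, which is at most $\rho_{\Omega_n}$ on $\Omega_j$ for $n\ge j$, and then let $j\to\infty$. Smaller $\alpha$ follow by H\"older's inequality. The same inequality removes the weight when $\rho^{-\beta}\in L^1(\Omega)$: take $\alpha'\in(\alpha,2)$, $\frac1r=\frac1\alpha-\frac1{\alpha'}$ and $\theta'=\min\{\theta,\beta/r\}$, and use
\[
\|\nabla u^{m/2}\|_{L^\alpha}\le\|\rho^{-\theta'}\|_{L^r}\|\rho^{\theta'}\nabla u^{m/2}\|_{L^{\alpha'}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}\textup{(ii)}]
We may assume that $M>0$ and $\alpha\in(1,2)$. Put $b=M/|\Omega|$, and keep $D=\Omega_n$, $V_n$ and $\mu_n$ as above. Now let $u_n$ solve
\[
\partial_tu_n-\Delta u_n^m+\nabla\cdot(u_nV_n)=\mu_n,\qquad u_n|_{\partial D}=b,\qquad u_n(\cdot,0)=u_{0,n}.
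\]
Here $u_{0,n}$ is smooth, $0<u_{0,n}\le b$, $u_{0,n}=b$ near $\partial D$, and $\|u_{0,n}\|_{L^1(D)}\to0$. Lemma~\ref{L:LSU} and the maximum principle provide a positive classical solution.

Drop the index $n$ and put $v=(u/b)^m$. As in Lemma~\ref{L:energy}, the drift disappears when we test with $\Phi(v)$, provided $\Phi(1)=0$. Letting $\Phi$ increase to the indicator function of $(1,\infty)$, we get $\int_D(u-b)_+\le M$. Thus $\int_Du\le2b|\Omega|$ at all times. With $\Phi$ from \eqref{Phi} and any $\delta>0$, the computation of Step~3 for the constant weight $h=b^m$ gives
\begin{equation}\label{entropy2}
b^m\int_{D_T}\Phi'(v)|\nabla v|^2\le mb|\Omega|+M/\delta=(m+1/\delta)M.
\end{equation}
For $\delta=(2-\alpha)/(m\alpha)$, H\"older's inequality yields
\[
\int_{D_T}|\nabla u^{m/2}|^\alpha\le CM^{\alpha/2}\Bigl(\int_{D_T}(1+v)^{1/m}\Bigr)^{1-\alpha/2}\le C(\alpha,m)M^{\alpha/2}|\Omega_T|^{1-\alpha/2}.
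\]
Also, \eqref{entropy2} bounds every $E_\delta$. Under (D), the proofs of Lemmas~\ref{L:Holder} and~\ref{L:bounds} use only this bound, the mass bound and the fact that $u$ is a bounded constant on $\partial D$. So we can extend $u_n$ by $b$ and pass to the limit as before, with $F_n=u_nV_n\chi_{\Omega_n}$. The limit is a weak solution satisfying \eqref{E:literal}.
\end{proof}

\section{Necessity of the dependence on the drift}\label{S:counter}

It is well known that a strong incompressible flow makes a solution nearly constant along streamlines; see, for example, \cite{BHN}. This suggests prescribing level curves that grow rapidly longer towards the boundary, and then solving for the drift.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
We work on the half-cylinder $(\xi,y)\in(\R/2\pi\mathbb Z)\times[0,\infty)$, which is mapped conformally onto the punctured closed disc by $e^{i(\xi+iy)}$. Below, $c$ and $C$ are absolute positive constants.

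\smallskip\noindent\emph{Step 1: the level curves.} For $N\ge2$ and $\eta\in(0,1)$, introduce coordinates $(s,\phi)\in[0,\infty)\times(\R/2\pi\mathbb Z)$ by
\[
y=s\left(1+N^{-1}\cos\phi\right),\qquad\xi=\phi-(y+\eta)^{-N}.
\]
This is a diffeomorphism with area element $J\,ds\,d\phi$, where $J=1+N^{-1}\cos\phi$. Put $\ell=|\partial_\phi(\xi,y)|$, so that $|\nabla s|=\ell/J$. The length of a level curve of $s$, and the flux of $\nabla s$ through it, are
\[
P(s)=\int_0^{2\pi}\ell\,d\phi\ge2\pi,\qquad Q(s)=\int_0^{2\pi}\frac{\ell^2}J\,d\phi\ge\frac{P(s)^2}{2\pi}.
\]
We have $\partial_\phi\xi=1-s(y+\eta)^{-N-1}\sin\phi$, $|\partial_\phi y|\le s/N$ and $|y-s|\le s/N$. Hence, with $a(s)=1+s(s+\eta)^{-N-1}$,
\[
P\ge ca,\qquad ca^2\le Q\le Ca^2\qquad\text{for }0\le s\le1.
\]
Let $K(s)=\int_0^sQ(r)^{-1}dr$, regarded also as a function on the half-cylinder. By the coarea formula,
\[
\int_{\{s<1\}}|\nabla\sqrt K|=\int_0^1\frac{P}{2Q\sqrt K}\,ds\ge c\int_0^1\frac1{a(s)}\Bigl(\int_0^s\frac{dr}{a(r)^2}\Bigr)^{-1/2}ds.
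\]
As $\eta\to0$ we have $a(s)\to1+s^{-N}$, and the last integrand tends to a limit that is at least
\[
\frac{s^N}2\Bigl(\frac{s^{2N+1}}{2N+1}\Bigr)^{-1/2}\ge\frac12\sqrt N.
\]
By Fatou's lemma we can fix $\eta$ so that $\int_{\{s<1\}}|\nabla\sqrt K|\ge c\sqrt N$.

\smallskip\noindent\emph{Step 2: the drift.} The flux of $\nabla K$ through every level curve is $1$. Differentiating in $s$ gives $\int_0^{2\pi}J\Delta K\,d\phi=0$. Since $\nabla^\perp\psi\cdot\nabla K=\pm J^{-1}K'(s)\partial_\phi\psi$, with a fixed sign, an integration in $\phi$ produces a smooth periodic function $\psi$ with $\nabla^\perp\psi\cdot\nabla K=\Delta K$.

Choose a smooth concave $\Lambda$ with $\Lambda(r)=r$ for $r\le K(1)$ and $\Lambda'(r)=0$ for $r\ge K(2)$. Then $U=\Lambda(K)$ satisfies $0\le U\le K(2)\le1/\pi$ and
\[
-\Delta U+\nabla^\perp\psi\cdot\nabla U=f:=-\Lambda''(K)|\nabla K|^2\ge0 .
\]
The coarea formula gives $\int f=1$. As $U$ is constant for $s\ge2$, we may cut $\psi$ off in $\{s\ge3\}$.

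Now transfer $U$ and $\psi$ to the disc as functions, and $f$ as a density. The equation is conformally invariant, all three are smooth on $\overline\Omega$, and $U=0$ on $\partial\Omega$. The conformal factor is between two absolute constants on $\{s<1\}\subset\{y<3/2\}$, so $\int_\Omega|\nabla\sqrt U|\ge c\sqrt N$.

\smallskip\noindent\emph{Step 3: conclusion.} The function $u=tU$ is a smooth Dirichlet solution of \eqref{PME} with $m=1$, $V=\nabla^\perp\psi$ and $\mu=U+tf$. The mass of $\mu$ lies in $[\frac12,\frac32]$, and we divide $u$ and $\mu$ by it. Then $M=1$ and $\int_{\Omega_T}|\nabla\sqrt u|\ge c\sqrt N$, which exceeds $L$ for large $N$.

For uniqueness, let $z$ be the difference of two Dirichlet solutions. Its trace vanishes, so \eqref{weak} gives $\int_{\Omega_T}z(\varphi_t+\Delta\varphi+V\cdot\nabla\varphi)=0$ for all test functions $\varphi$. By solving the backward Dirichlet problem, we can make the bracket equal to any function in $C_c^\infty(\Omega_T)$. Hence $z=0$.
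\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} H. Berestycki, F. Hamel, and N. Nadirashvili, \emph{Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena}, Comm. Math. Phys. \textbf{253} (2005), 451--480.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et, and L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. \textbf{147} (1997), 237--258.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BLMV} T. Bodineau, J. L. Lebowitz, C. Mouhot, and C. Villani, \emph{Lyapunov functionals for boundary-driven nonlinear drift-diffusion equations}, Nonlinearity \textbf{27} (2014), 2111--2132; arXiv:1305.7405.

\bibitem{BDG13} V. B\"ogelein, F. Duzaar, and U. Gianazza, \emph{Porous medium type equations with measure data and potential estimates}, SIAM J. Math. Anal. \textbf{45} (2013), 3283--3330.

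\bibitem{BDG15} V. B\"ogelein, F. Duzaar, and U. Gianazza, \emph{Very weak solutions of singular porous medium equations with measure data}, Commun. Pure Appl. Anal. \textbf{14} (2015), 23--49.

\bibitem{Gla} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier (Grenoble) \textbf{13} (1963), 203--210.

\bibitem{HKK01} S. Hwang, K. Kang, and H. K. Kim, \emph{Existence of weak solutions for porous medium equation with a divergence type of drift term}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 126.

\bibitem{HKK02} S. Hwang, K. Kang, and H. K. Kim, \emph{Existence of weak solutions for porous medium equation with a divergence type of drift term in a bounded domain}, J. Differential Equations \textbf{389} (2024), 361--414.

\bibitem{HKK03} S. Hwang, K. Kang, and H. K. Kim, \emph{Existence of weak solutions for fast diffusion equation with a divergence type of drift term}, arXiv:2501.09539.

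\bibitem{HKKP} S. Hwang, K. Kang, H. K. Kim, and J.-T. Park, \emph{Existence of weak solutions for nonlinear drift-diffusion equations with measure data}, arXiv:2501.07847, version dated May 28, 2026.

\bibitem{Kru} S. N. Kruzhkov, \emph{Results concerning the nature of the continuity of solutions of parabolic equations and some of their applications}, Mat. Zametki \textbf{6} (1969), 97--108.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr., vol. 23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Generalization of a well-known inequality}, Contributions to nonlinear analysis, Progr. Nonlinear Differential Equations Appl., vol. 66, Birkh\"auser, Basel, 2006, pp. 365--370.

\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1537--1541.

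\bibitem{Luk10} T. Lukkari, \emph{The porous medium equation with measure data}, J. Evol. Equ. \textbf{10} (2010), 711--729.

\bibitem{Luk12} T. Lukkari, \emph{The fast diffusion equation with measure data}, NoDEA Nonlinear Differential Equations Appl. \textbf{19} (2012), 329--343.

\bibitem{MK} V. G. Maz'ya and A. Kufner, \emph{Variations on the theme of the inequality $(f')^2\le2f\sup|f''|$}, Manuscripta Math. \textbf{56} (1986), 89--104.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. \textbf{124} (1999), 131--148.

\bibitem{Mou} A. Moussa, \emph{Some variants of the classical Aubin--Lions lemma}, J. Evol. Equ. \textbf{16} (2016), 65--93; arXiv:1401.7231.

\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

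\end{document}
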